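\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\z}{\sigma^{z}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sn}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Rigorous bounds on failed thermalizing avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an ergodic grain does not start a thermalizing avalanche in a strongly modulated quasiperiodic system of interacting l-bits, in any dimension $D\ge2$. For almost every choice of the l-bit interactions, the loss of memory decays exponentially with distance from the grain at all times. The bound holds for every phase of the modulation, and for every grain whose dimension is below a power of the modulation strength. With a finite density of grains it persists up to times exponential in their spacing. Previous arguments for this stability were heuristic and restricted to $D=2$. In $D=1$ no interactions between l-bits are needed. There we prove localization of the central grain (quantum sun) model throughout its conjectured localized phase $\alpha<1/\sqrt2$, where the best previous proof required $\alpha<1/8$.
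\end{abstract}

\maketitle

A many-body localized (MBL) system remembers its initial state through an extensive set of conserved spins, the l-bits~\cite{BAA,SPA,HNO}. The main known threat to this memory is the avalanche~\cite{DRH,Luitz}. A small ergodic grain thermalizes the nearest l-bits, becomes a better bath by doing so, and then reaches further. Within a distance $r$ of the grain there are $e^{O(r^D)}$ states, while the couplings fall only as $e^{-O(r)}$. In $D=1$ this competition is expected to give a transition. In $D\ge2$ the density of states wins at large $r$, so localization can survive only if the avalanche stops early.

Crowley and Chandran~\cite{CC} argued that it does stop in strongly quasiperiodic (QP) systems in $D=2$. They solved a mean field theory numerically, found that the avalanche fails at every phase of the potential, and inferred stability to a finite density of grains. Ref.~\cite{AVG} reached a similar conclusion by other heuristic arguments, and an experiment supports it~\cite{Hur}.

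Much less has been proved. For $D=1$, with couplings that decay as $\alpha^n$, the transition is predicted at $\alpha_\mathrm{c}=1/\sqrt2$~\cite{DRH,Luitz,SV}, and De Roeck and Hannani proved localization for $\alpha<1/8$~\cite{DH}. For $D\ge2$ there are rigorous bounds on slow dynamics~\cite{MLL}, but we know of no proof that a grain leaves infinite temperature memory intact at all times. The obstacle is that the many-body level spacing falls below any power of the couplings, so resonances occur at every scale.

In this manuscript we prove that avalanches fail in both settings, with no assumption of eigenstate thermalization or of level statistics. In $D=1$ we reach the conjectured threshold. In $D\ge2$ we obtain the single grain conclusion of Ref.~\cite{CC} at all times, including the Hartree shifts and multi-l-bit couplings that its model omits. There are two limitations in $D\ge2$. The proof requires generic interactions between the l-bits, so it does not cover exactly free orbitals. For a finite density of grains it reaches exponentially long times, but not infinite times.

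\paragraph*{\textbf{Central grain model}:} The model of Ref.~\cite{CC} couples $N$ spins to a grain of dimension $d_\g$,
\begin{equation}
H_N=H_\g+\sum_{n=1}^N h_n\z_n+\sum_{n=1}^N V_n .
\label{eq:model}
\end{equation}
We let $H_\g$ be any Hermitian matrix. We let $V_n$ be any Hermitian operator on the grain and spins $1,\dots,n$ that flips spin $n$, meaning $V_n\z_n=-\z_nV_n$, and we suppose $\|V_n\|\le J_n$.

Write $\langle\cdot\rangle$ for the normalized trace, $\|O\|_2^2=\langle O^\dagger O\rangle$, and $\|O\|$ for the operator norm. The memory of spin $n$ is $C_n(t)=\langle\z_n(t)\z_n\rangle$. An overline denotes the infinite time average, and
\[
O_\Gamma=\Gamma\int_0^\infty e^{-\Gamma t}O(t)\,dt
\]
is the average over a time $1/\Gamma$. In the energy eigenbasis one checks that
\begin{equation}
1-\overline{C_n}=\|\z_n-\overline{\z_n}\|_2^2,\qquad \|O-O_\Gamma\|_2\le\|O-\overline O\|_2 .
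\label{eq:avg}
\end{equation}

\paragraph*{\textbf{Adding one spin}:} Two inequalities control the effect of one more spin. Both hold for arbitrary Hermitian $d\times d$ matrices, and both are proved in App.~\ref{app:lemmas}. The first says that, on average over the field of the new spin, its coupling acts no faster than the golden rule predicts.

\begin{lemma}\label{lem:golden}
If $Z^2=1$, $AZ=ZA$ and $VZ=-ZV$, then for $t\ge0$
\[
\int_{\mathbb R}\big\|e^{-i(A+hZ+V)t}-e^{-i(A+hZ)t}\big\|_2^2\,dh\le\pi t\|V\|^2 .
\]
\end{lemma}

The second says that, on average over its own field, a spin has finished relaxing by a time of order $d$. It holds however strongly the levels cluster.

\begin{lemma}\label{lem:heis}
If $\|Z\|\le1$ and time evolution is generated by $A+hZ$, then
\[
\int_{\mathbb R}\|Z_\Gamma-\overline Z\|_2^2\,dh\le\frac{\pi}{\sqrt2}\,\Gamma d .
\]
\end{lemma}

\paragraph*{\textbf{Avalanches in 1D}:} Let the fields be random and independent of $H_\g$ and the $V_n$. Suppose that each of $h_1,\dots,h_m$ has a conditional density at most $\rho_m$ given the other $m-1$. Define
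\[
g_m=\rho_mJ_m\sqrt{d_m},\qquad d_m=2^md_\g .
\]
This corresponds to the reduced coupling of Ref.~\cite{CC} when every closer spin has joined the bath.

\begin{theorem}\label{thm:1D}
In the model~\eqref{eq:model}, for all $n\le N$,
\[
\E\big(1-\overline{C_n}\big)\le22\Big(\sum_{m=n}^N\sqrt{g_m}\Big)^2 .
\]
\end{theorem}

\begin{proof}
Put $Z=\z_n$, let a superscript $(m)$ denote evolution under $H_m$, and set $\epsilon_m^2=\E\|Z-\overline Z^{(m)}\|_2^2$. For $m=n-1$ we take $Z^{(m)}(t)=Z$, so that $\epsilon_{n-1}=0$. For $m\ge n$,
\[
Z-\overline Z^{(m)}=\big(Z-Z^{(m-1)}_\Gamma\big)+\big(Z^{(m-1)}_\Gamma-Z^{(m)}_\Gamma\big)+\big(Z^{(m)}_\Gamma-\overline Z^{(m)}\big).
\]
By~\eqref{eq:avg}, the first term has mean square norm at most $\epsilon_{m-1}^2$.

For the second, $H_{m-1}+h_m\z_m$ also generates $Z^{(m-1)}(t)$. Lemma~\ref{lem:golden} with $h=h_m$ therefore gives $\E\|Z^{(m)}(t)-Z^{(m-1)}(t)\|_2^2\le4\pi\rho_mJ_m^2t$. By convexity the second term has mean square norm at most $4\pi\rho_mJ_m^2/\Gamma$.

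For the third we use Lemma~\ref{lem:heis} with $h=h_n$. The triangle inequality then gives
\[
\epsilon_m\le\epsilon_{m-1}+\big(4\pi\rho_mJ_m^2/\Gamma\big)^{1/2}+\big(\pi\rho_m\Gamma d_m/\sqrt2\big)^{1/2}.
\]
Minimizing over $\Gamma$ yields $\epsilon_m-\epsilon_{m-1}\le2(2\sqrt2\pi^2)^{1/4}\sqrt{g_m}\le\sqrt{22g_m}$. Now sum over $m$.
\end{proof}

The De Roeck--Huveneers, or quantum sun, model has independent fields of bounded density and $J_m\propto\alpha^m$. Hence $g_m=g_0(\alpha/\alpha_\mathrm{c})^m$ for some $g_0$. For every $\alpha<\alpha_\mathrm{c}=1/\sqrt2$, every grain, and uniformly in $N$,
\begin{equation}
\E\big(1-\overline{C_n}\big)\le\delta_n:=\frac{22\,g_0\,(\alpha/\alpha_\mathrm{c})^n}{(1-\sqrt{\alpha/\alpha_\mathrm{c}})^2}.
\label{eq:1D}
\end{equation}
The avalanche thus absorbs $O(|\delta\alpha|^{-1}\log|\delta\alpha|^{-1})$ spins, where $\delta\alpha=\alpha-\alpha_\mathrm{c}$. This bound matches the mean field size $|\delta\alpha|^{-1}$~\cite{CC} up to the logarithm.

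Equation~\eqref{eq:1D} also localizes the eigenstates. For almost every $h_n$, the compression of $\z_n$ to each eigenspace is the scalar $z_a=\partial E_a/\partial h_n$~\cite{Kato}. So $\overline{C_n}$ is the mean of $z_a^2$ in any eigenbasis. In eigenstate $a$ the spin deviates from its majority value with probability $(1-|z_a|)/2\le(1-z_a^2)/2$. The mean weight of an eigenstate outside a single configuration of the spins $n\ge\ell$ is therefore at most $\frac12\sum_{n\ge\ell}\delta_n$. By concavity, when $\delta_n\le1$ the mean entanglement entropy of spin $n$ is at most the binary entropy of $\delta_n/2$.

The same threshold holds whenever $\rho_m$ grows subexponentially. An example is the QP field $h_n=\mathcal B(\theta+qn)$, with $\mathcal B$ a Brownian bridge on the circle, $q$ Diophantine and $\theta$ typical. Its conditional variances are at least half the smallest gap between the points $0,\theta+q,\dots,\theta+mq$, so $\rho_m$ grows only as a power of $m$.

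\paragraph*{\textbf{Avalanches in 2D and above}:} For $D\ge2$ the $g_m$ diverge, and counting all states of the bath is too crude. We show instead that only small sets of configurations ever hybridize.

Place the l-bits on $\mathbb Z^D$. Let $|n|$ be the maximum norm and $\Lambda_r=\{n:|n|\le r\}$. Fix a Diophantine vector $q$, so that $\operatorname{dist}(q\cdot n,\mathbb Z)\ge c_q|n|^{-\beta}$ for $n\ne0$. We take the l-bit interactions to have the usual MBL form~\cite{SPA,HNO}, modulated quasiperiodically:
\begin{equation}
H_\mathrm{int}=\sum_{r\ge1}\sum_{n\in\mathbb Z^D}e^{-r/\xi}\,u_r\big(\theta+q\cdot n,\ \z|_{n+\Lambda_r}\big).
\label{eq:int}
\end{equation}
For each configuration $\sigma$ of $\Lambda_r$, the function $u_r(\cdot,\sigma)$ has period one. It interpolates linearly between values $\omega_{r,j,\sigma}\in[-1,1]$ at the points $j/M_r$, where $M_r=\lceil2(4r)^\beta/c_q\rceil$. ``Almost every $\omega$'' refers to independent uniform values. These are drawn once, and the same functions are used at every site. The range $\xi>0$ is arbitrary, and the interaction strength is our unit of energy.

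With a grain at the origin the Hamiltonian is
\begin{equation}
H=H_\g+\sum_nh_n\z_n+H_\mathrm{int}+\sum_IV_I .
\label{eq:HD}
\end{equation}
Here $H_\g$ may also act on the l-bit at the origin. The last sum runs over sets $I$ of at most $p$ sites with $r(I):=\max_{n\in I}|n|\ge1$. Each $V_I$ is any Hermitian operator on the grain and the l-bits in $I$. We work on the infinite lattice, where the dynamics is a bounded perturbation of that generated by the diagonal terms.

\begin{theorem}\label{thm:D}
Fix $D\ge2$, $q$, $\xi$, $p$ and $\kappa>0$, and put $c=\kappa/40000$. For almost every $\omega$ there is a finite $W_0$ with the following property. Let $W\ge W_0$, let $\theta$ be arbitrary, and let $H$ be any Hamiltonian~\eqref{eq:HD} with
\begin{equation}
d_\g\le W^c,\qquad\|H_\g\|\le W,\qquad|h_n|\le W,\qquad\|V_I\|\le W^{-\kappa}e^{-4r(I)/\xi}.
\label{eq:hyp}
\end{equation}
Then for every $n\ne0$ and every time $t$,
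\[
1-C_n(t)\le W^{-c}e^{-|n|/(15\xi)} .
\]
\end{theorem}

The order of the quantifiers matters. Once the interactions are fixed, no choice of phase, fields, grain or couplings within~\eqref{eq:hyp} starts an avalanche. We have not optimized the constants.

The theorem follows from the existence of local operators that are conserved to any desired accuracy. Put $r_0=\lfloor\frac12\kappa\xi\log W\rfloor$ and $r_k=2^kr_0$.

\begin{proposition}\label{prop}
Under the hypotheses of Theorem~\ref{thm:D}, for each $k\ge2$ and $0<|n|\le r_k/4$ there is an operator $\tau$ on the grain and $\Lambda_{3r_k}$ with $\|\tau\|\le1$ and
\[
4\|\tau-\z_n\|_2^2\le W^{-c}e^{-|n|/(15\xi)},\qquad\|[H,\tau]\|\le e^{-r_k/(2\xi)} .
\]
\end{proposition}

Indeed, the triangle inequality gives
\begin{equation}
1-C_n(t)=\tfrac12\|\z_n(t)-\z_n\|_2^2\le4\|\tau-\z_n\|_2^2+t^2\|[H,\tau]\|^2 ,
\label{eq:memory}
\end{equation}
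and Theorem~\ref{thm:D} follows on letting $k\to\infty$.

The proposition is proved in App.~\ref{app:KAM}, by block diagonalizing $H$ one scale at a time. Nonresonant transitions are removed by a small rotation. Resonant transitions with appreciable amplitude merge their blocks. The remaining resonant transitions are so sparse that they can be postponed to the next scale. The interactions of range $r$ detune different blocks almost independently, and as a result a step fails with probability doubly exponentially small in $r$. This beats both the $e^{O(r^D)}$ configurations and the number of distinguishable phases, fields and grains.

\paragraph*{\textbf{Quasiperiodic fermions}:} The hypotheses~\eqref{eq:hyp} can be checked for a lattice model of the kind studied in Ref.~\cite{CC}. Take
\begin{equation}
H=H_\g+J(c_\g^\dagger c_0+c_0^\dagger c_\g)+J\sum_{|n-m|_1=1}c_n^\dagger c_m+W\sum_n\{\theta+q\cdot n\}\,c_n^\dagger c_n+H_\mathrm{int},
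\label{eq:fermions}
\end{equation}
where $J>0$ and $\{\cdot\}$ is the fractional part. This sawtooth potential is the fully asymmetric limit of the triangular wave used there. The grain Hamiltonian conserves fermion parity. In $H_\mathrm{int}$ we set $\z_n=1-2f_n^\dagger f_n$, where the $f_n$ are the localized orbitals.

We use Theorem 1.1 and Corollary 1.2 of Ref.~\cite{KPS}, with $\delta=1/2$. They state that, for $J/W$ below a threshold depending only on $D$ and $q$, and for every $\theta$, the single particle Hamiltonian has an orthonormal eigenbasis with $|\phi_{nm}|\le(J/W)^{|n-m|_1/2}$.

The orbital $n$ therefore couples to the grain with strength at most $J(J/W)^{|n|/2}$, and we absorb the term $n=0$ into $H_\g$. For large $W$ this gives~\eqref{eq:hyp} with $\kappa=1/4$. Fermionic signs do no harm. If the modes are ordered by distance from the origin, each Jordan--Wigner string is diagonal and lies in the smallest box $\Lambda_r$ containing its term. The proof uses only the supports and moduli of matrix elements, so it applies unchanged.

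\begin{corollary}
Fix $J$, $\xi$, $q$ and $D\ge2$. For almost every $\omega$ and all sufficiently large $W$, the conclusion of Theorem~\ref{thm:D} holds in the model~\eqref{eq:fermions}, for every $\theta$ and every grain with $d_\g\le W^c$ and $\|H_\g\|\le W/2$.
\end{corollary}

Since $J$ is arbitrary, the interactions may be arbitrarily weak compared with the hopping. The uniform bound on $\phi_{nm}$ is where QP and random potentials differ. No such bound holds at all sites of a random potential~\cite{dRJLS}, so the theorem does not apply to a grain in a rare weakly localized region.

\paragraph*{\textbf{Stability to a finite density of grains}:} Moving the grain only shifts $\theta$, so Proposition~\ref{prop} holds at every site with the same $W_0$.

\begin{corollary}\label{cor:density}
Place grains on any set of sites with mutual distances at least $R\ge24r_0$, each obeying~\eqref{eq:hyp} about its own site. For almost every $\omega$ and all sufficiently large $W$, an l-bit at distance $\ell\ge1$ from the nearest grain satisfies
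\[
1-C_n(t)\le W^{-c}e^{-\ell/(15\xi)}+4t^2e^{-R/(12\xi)} .
\]
\end{corollary}

\begin{proof}
Take the largest $k$ with $6r_k\le R$, so that $k\ge2$ and $r_k>R/12$. If $\ell\le r_k/4$, use the operator $\tau$ built for the nearest grain alone. A grain at distance $R'\ge R$ reaches the support of $\tau$ only through couplings of range at least $R'/2$. All such couplings together add at most $e^{-R/\xi}$ to $\|[H,\tau]\|$.

If $\ell>r_k/4$, use $\tau=\z_n$. Only couplings of range greater than $r_k/4$ fail to commute with it, and they give $\|[H,\tau]\|\le e^{-r_k/(2\xi)}$.

In both cases $\|[H,\tau]\|\le2e^{-R/(24\xi)}$, and~\eqref{eq:memory} completes the proof.
\end{proof}

Thus for $t\le e^{R/(25\xi)}$ the thermalized collars have a width independent of $R$. An avalanche would instead relax each l-bit at a rate that stays finite as $R\to\infty$.

\paragraph*{\textbf{Discussion}:} We have proved that avalanches fail up to the conjectured threshold in $D=1$, and for strongly modulated QP l-bits with generic interactions in every $D\ge2$.

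The closest precedent for Theorem~\ref{thm:1D} is Ref.~\cite{DH}, which also adds the spins one at a time. For $\alpha<1/8$ it localizes every eigenstate, and for small $\alpha$ it proves Poisson statistics. Our bound covers all $\alpha<1/\sqrt2$ but is an average over eigenstates, so it permits the rare resonant states described in Ref.~\cite{CC}. The analogous threshold was reached for the ultrametric random matrix ensemble in Ref.~\cite{vSW}, using the independence of its matrix elements. Lemma~\ref{lem:golden} adapts the complex field trick of Lloyd~\cite{Lloyd}. Lemma~\ref{lem:heis} uses the integral geometry of random zeros~\cite{EK}. We do not prove delocalization for $\alpha>\alpha_\mathrm{c}$.

The proof of Theorem~\ref{thm:D} also borrows several ideas. Iterated rotations with growing resonant blocks go back to Eliasson~\cite{Eliasson}, and underlie the rigorous work on MBL chains~\cite{Imbrie,DGHP,Borgnia}. Fractional power sums are due to Aizenman and Molchanov~\cite{AM}. Chulaevsky~\cite{Chulaevsky} used QP functions with independent parameters on ever finer scales. Independent energies for different configurations appear in the quantum random energy model~\cite{LPS}.

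We use this last feature in an essential way: the interactions~\eqref{eq:int} contain many-body terms, and decay more slowly than the couplings to the grain. Whether they can be dropped in $D\ge2$ remains open. So does the claim of Ref.~\cite{CC} that a finite density of grains is harmless at infinite time, and there is a heuristic reason for caution. The detuning of a transition depends on spectator l-bits, so rare configurations might bring many neighboring grains into resonance at once. Related instabilities are discussed in Refs.~\cite{CPLS,AVG}.

\appendix

\section{The two single spin inequalities}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:golden}}

Take a unit vector $\psi$ with $Z\psi=\psi$, and put $Q=(1-Z)/2$. Define the entire function
\[
f(h)=\big\langle e^{-iAt}\psi,\ e^{-i(A+V-2hQ)t}\psi\big\rangle .
\]
For real $h$,
\[
\big\|\big(e^{-i(A+hZ+V)t}-e^{-i(A+hZ)t}\big)\psi\big\|^2=2u(h),\qquad u=1-\operatorname{Re}f .
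\]
For $\operatorname{Im}h\ge0$ the evolution in $f$ is a contraction. Hence $u$ is bounded, nonnegative and harmonic in the upper half plane.

At $h=iy$ with $y>0$, the evolved vector $\varphi$ has norm at most one and obeys
\[
Q\dot\varphi=-(iA+2y)Q\varphi-iQV\varphi,\qquad(1-Q)\dot\varphi=-iA(1-Q)\varphi-iVQ\varphi .
\]
The first equation gives $\|Q\varphi\|\le\|V\|/(2y)$ at all times. The second then gives $u(iy)\le t\|V\|^2/(2y)$. By the Poisson formula,
\[
\int\frac{y^2}{h^2+y^2}\,u(h)\,dh=\pi y\,u(iy)\le\tfrac12\pi t\|V\|^2 .
\]
Monotone convergence as $y\to\infty$ yields $\int2u\,dh\le\pi t\|V\|^2$. The case $Z\psi=-\psi$ follows on replacing $(Z,h)$ by $(-Z,-h)$. Averaging over an orthonormal eigenbasis of $Z$ proves the lemma.

\subsection{Proof of Lemma~\ref{lem:heis}}

In an eigenbasis of $H(h)=A+hZ$ the integrand is $d^{-1}\sum_{a,b}|Z_{ab}|^2\chi(E_a-E_b)$. Here $\chi(x)=\Gamma^2/(\Gamma^2+x^2)$ for $x\ne0$, and $\chi(0)=0$. Since $\chi$ is an increasing limit of continuous functions, the integrand is lower semicontinuous in $A$. By Fatou's lemma we may therefore assume that $A$ has simple spectrum.

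By Rellich's theorem~\cite{Kato} there are then real analytic eigenvalues $E_a(h)$ and rank one eigenprojectors $P_a(h)$. The eigenvalues are distinct except at finitely many $h$. Elsewhere, first order perturbation theory gives
\[
v_a^2:=\Tr(\partial_hP_a)^2=2\sum_{b\ne a}\frac{|Z_{ab}|^2}{(E_a-E_b)^2}.
\]
Since also $\sum_b|Z_{ab}|^2\le1$,
\begin{equation}
\sum_b|Z_{ab}|^2\chi(E_a-E_b)\le\min\big(1,\Gamma^2v_a^2/2\big)\le\Gamma v_a/\sqrt2 .
\label{eq:speed}
\end{equation}

Each $P_a(h)$ is a curve on the unit sphere in the Euclidean space of Hermitian matrices, with length $\int v_a\,dh$. Let $G$ be a standard Gaussian vector in that space. Crofton's formula~\cite{EK} states that the expected number of zeros of $h\mapsto\Tr GP_a(h)$ is this length divided by $\pi$.

To count the zeros, factorize the Hankel matrix into Vandermonde matrices:
\[
\det\big[\Tr GH(h)^{i+j}\big]_{i,j=0}^{d-1}=\prod_a\Tr GP_a(h)\prod_{a<b}(E_a-E_b)^2 .
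\]
The left side is a polynomial in $h$ of degree at most $d(d-1)$, and it is almost surely nonzero at $h=0$. Every factor on the right is analytic. So the functions $\Tr GP_a$ have at most $d(d-1)$ zeros in total, and
\[
\sum_a\int v_a\,dh\le\pi d(d-1).
\]
Together with~\eqref{eq:speed} this proves the lemma.

\section{Construction of the local integrals of motion}\label{app:KAM}

In this appendix we prove Proposition~\ref{prop}. The argument has three parts:
\begin{enumerate}
\item We bound the matrix elements at each scale without reference to the interactions that detune that scale.
\item We show that the resonances are sparse, with a probability high enough to cover all phases, fields and grains at once.
\item We rotate away the nonresonant terms, and read off $\tau$ from the resulting blocks.
\end{enumerate}

\subsection{Scales and truncations}

Put $r_{-1}=0$, $s=1/50$, and for $k\ge0$
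\[
a_k=e^{-r_k/\xi},\quad b_k=a_k^{-0.0001},\quad\gamma_k=a_k^{5/8},\quad\vartheta_k=a_k^{1/20},\quad\varepsilon_k=a_k^{0.12}.
\]
Then $a_{k+1}=a_k^2$, $b_{k+1}=b_k^2$ and $W^{-\kappa}\le a_1$. We take $r_0$ large, depending only on $D,q,\xi,p,\kappa$. In particular $d_\g\le b_1^{1/3}$, and each fixed polynomial in $r_k$ that occurs below is smaller than $b_k^{1/10}$.

We work in a product basis of grain states and $\z$ configurations. For a matrix $M$, write $|M|$ for the matrix of moduli. Inequalities between matrices are entrywise. Define
\[
\sn M=\max\Big(\max_x\sum_y|M_{xy}|^s,\ \max_y\sum_x|M_{xy}|^s\Big).
\]
This is subadditive and submultiplicative. Let $\|M\|_\Sigma$ be the same expression with $s=1$. Then $\|M\|\le\|M\|_\Sigma\le\sn M^{1/s}$.

For $k\ge1$, let $H_k$ now denote the part of $H$ consisting of
\begin{itemize}
\item $H_\g$, and the fields with $|n|\le r_k$;
\item the terms of~\eqref{eq:int} with $r<r_k$ and $|n|\le2r_k$;
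\item the couplings with $r(I)\le r_{k-2}$.
\end{itemize}
In $H_k$ we round $\theta$, the $h_n$, and the real and imaginary parts of the entries of $H_\g$ and $V_I$ towards zero, to multiples of $a_k$. We do not round $\omega$. The operator $H_k$ acts on the grain and $\Lambda_{3r_k}$. Operators and partitions are extended trivially when more spins are added.

Call the rounded parameters of $H_1,\dots,H_k$ a \emph{history}. There are at most $d_\g^2\,\mathrm{poly}(r_k)$ such parameters, and $\log W=O(r_0)$. For given $r_0$ there are therefore at most $e^{b_k/4}$ histories in all. The Hilbert space of $H_{k+1}$ also has dimension at most $e^{b_k/4}$.

Write $H_{k+1}=H_k+Q_k+T_k$. Here $Q_k$ contains the new fields and the new interaction terms with $r<r_k$. It depends only on $\z_m$ with $|m|>r_k$.

The rest, $T_k$, contains interactions of range $r\ge r_k$, the new couplings, and the change in rounding. Each contribution is $O(a_k)$. For the couplings this follows from $e^{-4r_{k-2}/\xi}=a_k$ if $k\ge2$, and from $W^{-\kappa}\le a_1$ if $k=1$. For the rounding of $\theta$ it follows from $\sum_rM_re^{-r/\xi}<\infty$.

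Hence $|T_k|\le\hat T_k$, where $(\hat T_k)_{xy}=b_ka_k$ if $x$ and $y$ differ only in the grain, the origin and at most $p$ spins of $\Lambda_{r_{k-1}}$, and $(\hat T_k)_{xy}=0$ otherwise. Each row of $\hat T_k$ has at most $b_k$ nonzero entries, so $\sn{\hat T_k}\le b_k^2a_k^s$.

\subsection{Induction hypothesis}

At stage $k$ we have a partition $\mathcal P_k$ of the basis into blocks, and a unitary $\Omega_k=e^{X_1}\cdots e^{X_{k-1}}$, such that
\[
\Omega_k^\dagger H_k\Omega_k=K_k+\Delta_k
\]
with $K_k$ block diagonal. The following properties hold.
\begin{itemize}
\item[(a)] Each block has at most $b_k$ states, and is closed under changing the state of the grain and of the spin at the origin. The blocks, and all matrices in (b), conserve the spins outside $\Lambda_{r_{k-2}}$.
\item[(b)] There are symmetric nonnegative matrices with $|X_j|\le\hat X_j$ for $j<k$ and $|\Delta_k|\le\hat\Delta_k$. They obey $\sn{\hat X_j}\le a_j^{s/3}$ and $\sn{\hat\Delta_k}\le a_k^s$.
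\item[(c)] $\mathcal P_k$, $\hat\Delta_k$, the $\hat X_j$ and $\Omega_{k-1}$ depend only on the history and on the $\omega_{r,\cdot,\cdot}$ with $r<r_{k-1}$. The matrices $\Omega_k$, $K_k$ and $\Delta_k$ depend only on the history and on those with $r<r_k$.
\item[(d)] $\|K_k-L_k\|\le\gamma_k$, where $L_k$ is the block diagonal part of $\Omega_{k-1}^\dagger H_k\Omega_{k-1}$.
\end{itemize}
By (b), $\|\Omega_j-1\|\le1/8$ for $j\le k$. Also $|\Omega_k|\le\hat\Omega_k:=e^{\hat X_1}\cdots e^{\hat X_{k-1}}$, with $\sn{\hat\Omega_k}\le2$.

For $k=1$ take $\Omega_0=\Omega_1=1$, $K_1=H_1$ and $\Delta_1=\hat\Delta_1=0$. Each block consists of the $2d_\g$ states that agree on all spins other than the origin.

We now pass from $k$ to $k+1$, and drop the index $k$ from $a,b,\gamma,\vartheta,\varepsilon$. A \emph{sector} is the set of basis states with a given configuration outside $\Lambda_{r_{k-1}}$. All matrices in this step conserve the sectors, and $Q_k$ is a scalar on each.

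\subsection{Bounds on the matrix elements}

We have $\Omega_k^\dagger H_{k+1}\Omega_k=K_k+Q_k+F$, where $F=\Delta_k+\Omega_k^\dagger T_k\Omega_k$. Thus
\[
|F|\le\hat F:=\hat\Delta_k+\hat\Omega_k^{\mathsf T}\hat T_k\hat\Omega_k,\qquad\sn{\hat F}\le b^3a^s .
\]
Let $S_{xy}=1$ if $x$ and $y$ share a block and $S_{xy}=0$ otherwise, so that $\sn S\le b$. Define $\hat Y$ by
\begin{equation}
\hat Y=\hat F+\hat\Phi,\qquad\hat\Phi=2\big(e^{\hat X_k}\hat Ye^{\hat X_k}-\hat Y\big),\qquad\hat X_k=\gamma^{-1}S\hat YS .
\label{eq:major}
\end{equation}
To solve this, iterate starting from $\hat Y=\hat F$. The iterates are symmetric and increase entrywise. If $\sn{\hat Y}\le2b^3a^s$, then
\begin{equation}
\sn{\hat X_k}\le2b^5a^{3s/8}\le a^{s/3},\qquad\sn{\hat\Phi}\le b^9a^{11s/8}\le b^3a^s .
\label{eq:majorbounds}
\end{equation}
So the bound $\sn{\hat Y}\le2b^3a^s$ is preserved, and the iteration converges. Moreover
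\begin{equation}
\|\hat\Phi\|_\Sigma\le b^{450}a^{11/8}\le a^{5/4}=\gamma_{k+1}.
\label{eq:Phi}
\end{equation}

For distinct blocks $B,B'$ in one sector, put
\[
w(B,B')=\sum_{x\in B,\,y\in B'}\hat Y_{xy}^s .
\]
Then $\sum_{B'}w(B,B')\le2b^4a^s\le1$. Call the pair \emph{heavy} if $w(B,B')>\vartheta$ and \emph{light} otherwise. Each block belongs to at most $1/\vartheta$ heavy pairs. By (c), $w$ does not depend on the interactions of range $r\ge r_{k-1}$.

\subsection{Sparseness of the resonances}

Call two distinct blocks of one sector \emph{resonant} if the spectra of $L_k$ on them come within $3\gamma$ of each other. In this subsection we fix a history and condition on the $\omega_{r,\cdot,\cdot}$ with $r<r_{k-1}$. The blocks and the weights $w$ are then fixed.

\begin{lemma}\label{lem:stars}
Suppose $m$ given pairs of blocks in one sector form a union of vertex-disjoint stars. Then they are all resonant with probability at most $\varepsilon^m$.
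\end{lemma}

\begin{proof}
Put $r=r_{k-1}$, and let $j/M_r$ be the interpolation point nearest to the rounded phase of $H_k$. The variables $\omega_{r,j,\sigma}$ enter the term $n=0$ of~\eqref{eq:int} with a coefficient $\lambda\ge a_{k-1}/2$. Every other term of range $r$ in $H_k$ has $0<|n|\le4r$. Its phase is therefore at least $3/(2M_r)$ from $j/M_r$, and it does not involve these variables. By (a), different blocks of the sector involve disjoint sets of configurations $\sigma$.

Condition on everything except the variables $\omega_{r,j,\sigma}$ that belong to the $m$ leaves of the stars. A leaf $B$ has $l\le b$ such variables. Write them as $t_B+\omega'_\sigma$, where $t_B$ is their minimum. There are $l$ choices for the position of the minimum, and the other $l-1$ offsets lie in $[0,2]$. Integrating over the offsets thus costs a factor of at most $l\,2^{l-1}2^{-l}\le b/2$ per leaf. It remains to bound the Lebesgue measure of the resonant $t=(t_B)$ at fixed offsets.

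Let $\mathbf t$ be the diagonal matrix equal to $t_B$ on each leaf $B$ and zero on the other blocks. By (c) and (d), $L_k$ is a constant plus $\lambda$ times the block diagonal part of $\Omega_{k-1}^\dagger\mathbf t\,\Omega_{k-1}$. Since $\|\Omega_{k-1}-1\|\le1/8$, that part differs from $\mathbf t$ by at most $\|t\|_\infty/4$ in norm.

For each leaf, choose the index of one of its ordered eigenvalues and the index of one of those of its center. There are at most $b^{2m}$ choices in all. Let $f_B(t)$ be the difference of the two eigenvalues. Weyl's inequality gives
\[
|f_B(t)-f_B(t')-\lambda(t_B-t'_B)|\le\tfrac12\lambda\|t-t'\|_\infty .
\]
Hence $\|f(t)-f(t')\|_\infty\ge\frac12\lambda\|t-t'\|_\infty$. The set on which all $|f_B|\le3\gamma$ therefore lies in a cube of side $12\gamma/\lambda$. The probability is at most
\[
\big(12b^3\gamma/a_{k-1}\big)^m=\big(12b^3a^{1/8}\big)^m\le\varepsilon^m .\qedhere
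\]
\end{proof}

Join two blocks if they form a heavy resonant pair, and let the connected components be the blocks of $\mathcal P_{k+1}$. Step $k$ \emph{succeeds} if the following three statements hold.
\begin{itemize}
\item[(G1)] Every component consists of at most $b$ old blocks.
\item[(G2)] For every $B$, the sum of $w(B,B')$ over light resonant pairs is at most $b\vartheta$.
\item[(G3)] In every sector, the fraction of states whose block is merged with another is at most $a^{1/15}$.
\end{itemize}

If (G1) fails at a block, that block lies in a tree of $m=\lfloor b\rfloor$ heavy resonant pairs. At most $(4/\vartheta)^m$ trees of $m$ heavy pairs contain a given block. Sort the edges of such a tree by the parity of their depth. Each class is a union of disjoint stars, and one class has at least $m/2$ edges. By Lemma~\ref{lem:stars} the probability is at most $(4\sqrt\varepsilon/\vartheta)^m=(4a^{0.01})^m\le2^{-b}$.

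For (G2), fix $B$. For each light pair put $x_{B'}=w(B,B')/\vartheta\le1$, and let $\chi_{B'}$ be the indicator that it is resonant. We use $2^x\le1+x$ on $[0,1]$, expand the product, and apply Lemma~\ref{lem:stars} to stars centered at $B$:
\[
\E\,2^{\sum x_{B'}\chi_{B'}}\le\E\prod_{B'}(1+x_{B'}\chi_{B'})\le\prod_{B'}(1+x_{B'}\varepsilon)\le e^{\varepsilon/\vartheta}\le e .
\]
So (G2) fails at $B$ with probability at most $e\,2^{-b}$.

For (G3), let a sector have $\mathcal N$ states, and put $m=\lceil6\mathcal N\varepsilon/\vartheta\rceil$. Since $D\ge2$ we have $\mathcal N\ge2^{r_k^2}$, and so $m\ge b$. The sector contains at most $\mathcal N/\vartheta$ heavy pairs. The probability that some $m$ disjoint heavy pairs are all resonant is thus at most
\[
\frac{(\mathcal N\varepsilon/\vartheta)^m}{m!}\le(e/6)^m\le2^{-b}.
\]
Otherwise there are fewer than $m$ nontrivial components. Given (G1), they contain a fraction of at most $6b^2\varepsilon/\vartheta\le a^{1/15}$ of the states.

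Now sum over blocks, sectors and histories. The probability that some history first fails at step $k$ is at most $5e^{b_k/2}2^{-b_k}\le e^{-b_k/10}$. This is summable over $k\ge1$ and over $r_0$. By the Borel--Cantelli lemma, for almost every $\omega$ and all sufficiently large $r_0$, every step succeeds for every history. This defines $W_0$.

\subsection{The rotation}

Let $\Pi$ keep the matrix elements between nonresonant pairs of old blocks that lie in different blocks of $\mathcal P_{k+1}$. By (d), the spectra of $K_k$ on such a pair are more than $\gamma$ apart. For each Hermitian $Y=\Pi Y$ there is thus a unique anti-Hermitian $X=\Pi X$ with $[K_k,X]=Y$. On each pair of blocks, the Hilbert--Schmidt norm of $X$ is at most $\gamma^{-1}$ times that of $Y$. Hence
\[
|X|\le\gamma^{-1}S|Y|S .
\]

With $\operatorname{ad}M=[M,X]$,
\[
e^{-X}(K_k+Q_k+F)e^X=K_k+Q_k+F+Y+\Phi(Y),\qquad
\Phi(Y)=\sum_{j\ge1}\operatorname{ad}^j\Big(\frac F{j!}+\frac Y{(j+1)!}\Big).
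\]
If $|Y|\le\hat Y$, then $|X|\le\hat X_k$ and $|\Phi(Y)|\le\hat\Phi$. By~\eqref{eq:major}, the map $Y\mapsto-\Pi(F+\Phi(Y))$ preserves the closed set of Hermitian $Y=\Pi Y$ with $|Y|\le\hat Y$. Its Lipschitz constant there in $\|\cdot\|_\Sigma$ is $O(b^2\gamma^{-1}\|\hat Y\|_\Sigma)=O(b^{152}a^{3/8})<1$. So it has a unique fixed point.

Let $X_k$ be the corresponding $X$, and put $\Omega_{k+1}=\Omega_ke^{X_k}$. Then
\[
\Omega_{k+1}^\dagger H_{k+1}\Omega_{k+1}=K_k+Q_k+(1-\Pi)(F+\Phi).
\]
Let $K_{k+1}$ be the part of this matrix that is block diagonal for $\mathcal P_{k+1}$, and let $\Delta_{k+1}$ be the rest. The latter connects only resonant pairs that were not merged, and these pairs are light. Let $\hat\Delta_{k+1}$ be the restriction of $\hat Y$ to them.

We check the hypothesis at stage $k+1$.
\begin{itemize}
\item Property (a) follows from (G1), since $b^2=b_{k+1}$.
\item Property (b) follows from~\eqref{eq:majorbounds} and (G2), since $\sn{\hat\Delta_{k+1}}\le b\vartheta\le a^{2s}=a_{k+1}^s$.
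\item Property (c) holds because $\mathcal P_{k+1}$, $\hat\Delta_{k+1}$ and $\hat X_k$ are determined by $\mathcal P_k$, $\hat Y$ and $L_k$. These involve only ranges $r<r_k$. The new rotation involves only ranges $r<r_{k+1}$.
\item Property (d) holds because $K_{k+1}-L_{k+1}$ is the block diagonal part of $\Phi$, which is bounded by~\eqref{eq:Phi}.
\end{itemize}
This completes the induction.

\subsection{Proof of Proposition~\ref{prop}}

Let $Z'$ be the diagonal matrix which, on each block of $\mathcal P_k$, equals the mean of $\z_n$ over that block. Put $\tau=\Omega_kZ'\Omega_k^\dagger$. Then $\|\tau\|\le1$, and $\tau$ acts on the grain and $\Lambda_{3r_k}$.

Since $Z'$ commutes with $K_k$, we have $\|[H_k,\tau]\|\le2\|\Delta_k\|\le2a_k$. By (a), $\tau$ also commutes with $\z_m$ for $|m|>r_{k-2}$. The only parts of $H-H_k$ that can fail to commute with $\tau$ are therefore the rounding errors, the couplings with $r(I)>r_{k-2}$, and the interactions of range $r\ge r_k$ that touch $\Lambda_{r_{k-2}}$. Their total norm is at most $b_ka_k$. Hence $\|[H,\tau]\|\le a_k^{1/2}=e^{-r_k/(2\xi)}$.

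Finally, let $j\ge1$ be the smallest index with $r_{j-1}\ge|n|$. By (a), $\z_n$ commutes with $\Omega_j$ and is constant on the blocks of $\mathcal P_j$. If it is not constant on a block of $\mathcal P_k$, then every state of that block took part in a merger at some step $i\ge j$. So (G3) and (b) give
\[
\|Z'-\z_n\|_2^2\le\sum_{i\ge j}a_i^{1/15},\qquad\|\Omega_k\z_n\Omega_k^\dagger-\z_n\|\le2\sum_{i\ge j}a_i^{1/3}.
\]
It follows that $\|\tau-\z_n\|_2^2\le3a_j^{1/15}$. Now $r_j=2r_{j-1}\ge r_0+|n|$, and $a_0\le e^{1/\xi}W^{-\kappa/2}$. For large $W$ we conclude that
\[
4\|\tau-\z_n\|_2^2\le12\,a_0^{1/15}e^{-|n|/(15\xi)}\le W^{-c}e^{-|n|/(15\xi)},
\]
which proves the proposition.

\end{document}
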